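# An elementary proof of the Schur expansions of the Thom polynomials of $I_{2,2}$ and $A_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pragacz found the Schur expansions of the Thom polynomials of the singularities $I_{2,2}$ and $A_3$ in every relative dimension. We prove both by one short argument. A degree count shows that each polynomial is determined by two substitutions. Each proposed expansion sums to a closed form, in which these substitutions can be made by inspection. We use no classification of singularities, resolution, push-forward or localization formula, and no relation between Thom polynomials of different relative dimensions.

## 1. The theorems

Fix $r\ge1$ and consider holomorphic germs $(\mathbb C^n,0)\to(\mathbb C^{n+r-1},0)$. The singularities $I_{2,2}$ and $A_3$ are those with local algebras
$$\mathbb C[u,v]/(uv,u^2+v^2)\cong\mathbb C[u,v]/(u^2,v^2)\qquad\text{and}\qquad\mathbb C[u]/(u^4).$$
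Their Thom polynomials lie in $\Lambda=\mathbb Z[h_1,h_2,\dots]$, where $h_i$ stands for the class $c_i(f^*TN-TM)$ of a map $f:M\to N$. The Schur functions $s_\lambda=\det(h_{\lambda_i-i+j})$ form a basis of $\Lambda$. We write partitions in decreasing order, whereas [P05] writes them in increasing order.

The coefficients form the two "Pascal staircases" $(d_{ij})_{i\ge1,\,j\ge1}$ and $(e_{ij})_{i\ge2,\,j\ge0}$ tabulated in [P05]. Their first columns are given by
$$d_{i1}=2^i-1,\qquad \sum_{i\ge2}e_{i0}z^{i-2}=\frac{5-6z}{(1-z)(1-2z)(1-3z)}.$$
One sets $d_{ij}=0$ for $2j>i+1$ and $e_{ij}=0$ for $2j>i-2$. The remaining entries are
$$d_{ij}=d_{i-1,j-1}+d_{i-1,j},\qquad e_{ij}=e_{i-1,j-1}+e_{i-1,j}.$$

**Theorem 1** (Pragacz [P05, §4], [P07]). *For every $r\ge1$, the Thom polynomial of $I_{2,2}$ is*
$$P_r=\sum_{\substack{k\ge0,\ j\ge1\\ k+2j\le r+1}}d_{r-k,j}\;s_{(2r-k-j+1,\;r+j,\;k)}.$$

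**Theorem 2** (announced in [P05, §5], proved by Lascoux and Pragacz [LP]). *For every $r\ge1$, the Thom polynomial of $A_3$ is $F_r+H_r$, where*
$$F_r=\sum_{r\ge a\ge c\ge0}s_{(a,c)}(2,3)\;s_{(r+a+c,\;r-c,\;r-a)},\qquad H_r=\sum_{\substack{k,j\ge0\\ k+2j\le r-2}}e_{r-k,j}\;s_{(2r-k-j-1,\;r+j+1,\;k)}.$$

Here $s_{(a,c)}(2,3)$ is the Schur polynomial in two variables evaluated at the point $(2,3)$.

### Previous proofs

The proofs in [P05, P07, LP] rest on Rimányi's theorem [R01] that the restriction equations characterize a Thom polynomial. Applying it requires the classification of singularities up to the given codimension and the nonvanishing of their Euler classes.

For $I_{2,2}$, Pragacz then uses a theorem on the rectangles contained in the indexing partitions, a bound on their length, a recursion in $r$, and a further induction.

For $A_3$, Lascoux and Pragacz use a divisibility lemma, two recursions in $r$, an identity for multi-Schur functions, and an appendix that evaluates the staircase. The cases $r=2,3,4$ of that evaluation are checked separately.

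There are also general methods, which prove much more than the two theorems above.

- Fehér and Rimányi [FR, §10] obtain the Schur expansion for a family $\Phi_{n,r}$ that includes $I_{2,2}$. They use equivariant localization on a partial resolution and a structure theorem for Thom series.
- Kazarian [K, §8.2] derives the expansion for $I_{2,2}$ from his push-forward formula for the non-associative Hilbert scheme.
- Bérczi and Szenes [BS] express the Thom polynomials of Morin singularities, including $A_3$, as iterated residues. A formula for $A_3$ in Chern monomials had been announced in [BFR].

### What is new

The theorems are known, and the contribution here is the proof. It has two new ingredients.

1. An elementary test for equality (Lemma 1). It replaces Rimányi's uniqueness theorem, the classification, and all advance information about which partitions occur. With it, Theorem 1 reduces to reading off one normal space.
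2. A closed form for the $A_3$ staircase (the second identity of Lemma 3). It sums $H_r$ to a single term, which visibly cancels $F_r$ under the decisive substitution. This removes the divisibility lemma, both recursions and the appendix of [LP].

The derivations for $I_{2,2}$ in [FR] and [K] are short once their general theory is in place. The proof below needs none of that theory, and does not even use the Giambelli–Thom–Porteous formula.

Several ideas are borrowed. Evaluating at germs with torus symmetry is Rimányi's method. Computing with a source of small dimension is done in [FR]. The top-degree argument in Lemma 1 resembles Pragacz's proof of his length bound. The first identity of Lemma 3 appears in [P05, P07]. Formula (7) extends a symmetrization that [LP] performs for one particular alphabet. All the lemmas are proved below.

## 2. Conventions and standard facts

### Symmetric functions

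For finite lists $A,B$ of ring elements, called letters, define the evaluation $G\mapsto G(A-B)$ on $\Lambda$ by
$$\sum_i h_i(A-B)z^i=\prod_{b\in B}(1-bz)\Big/\prod_{a\in A}(1-az).$$
Letters common to $A$ and $B$ cancel. Inside braces, an expression such as $2x_1$ or $x_1+x_2$ is a single letter. Put $q_B(t)=\prod_{b\in B}(t-b)$. If $B$ has $p$ letters, the definition gives
$$h_{p+m}(\{t\}-B)=t^m q_B(t)\qquad(m\ge0).\tag{1}$$

Let $X=\{x_1,x_2\}$ be two variables, and let
$$\partial g=\frac{g(x_1,x_2)-g(x_2,x_1)}{x_1-x_2}.$$
The operator $\partial$ is linear over polynomials symmetric in $x_1,x_2$, and $s_{(a,c)}(X)=\partial(x_1^{a+1}x_2^c)$.

From [M, Chapter I] we use Pieri's rule and the identities
$$s_\lambda(A+A')=\sum_\mu s_\mu(A)\,s_{\lambda/\mu}(A'),\qquad s_\nu(-B)=(-1)^{|\nu|}s_{\nu'}(B),\qquad s_{(r,r)/(a,c)}=s_{(r-c,r-a)}.$$
The first is the addition formula, in which $A'$ may be a difference of lists. In the second, $\nu'$ is the conjugate partition.

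Unless stated otherwise, $B=\{b_1,\dots,b_{r+1}\}$ is a list of variables, and
$$q=q_B,\qquad R=q(x_1)q(x_2),\qquad D=\{2x_1,\,2x_2,\,x_1+x_2\},\qquad C=\{2x_1,\,3x_1,\,x_1+x_2\}.$$

### Thom polynomials

Let $J(n)$ be the vector space of 4-jets $f:(\mathbb C^n,0)\to(\mathbb C^{n+r-1},0)$. Put
$$Q_f=\mathbb C[u_1,\dots,u_n]\big/\big((f_1,\dots,f_{n+r-1})+\mathfrak m^5\big),\qquad\mathfrak m=(u_1,\dots,u_n).$$
For $\eta=I_{2,2}$ or $A_3$, let $\eta(n)\subset J(n)$ be the closure of the set of jets for which $Q_f$ is the algebra of $\eta$. Order 4 suffices because $\mathfrak m^4=0$ in both algebras.

The diagonal tori of the source and target act on $J(n)$. The monomial $u^\alpha$ in the $j$-th component has weight $\sum_i\alpha_ix_i-b_j$. We use two foundational facts; see [R24, §3] or [FR, §§2 and 7].

**(T) Existence (Thom–Damon).** The Thom polynomial $T^\eta\in\Lambda$ is homogeneous, and for each $n$ the equivariant class of $\eta(n)$ is
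$$T^\eta(\{x_1,\dots,x_n\}-\{b_1,\dots,b_{n+r-1}\}).$$

**(R) Restriction to a point.** Let $Z\subset J(n)$ be an invariant subvariety, and let a subtorus fix the jet $f$. The restriction of $[Z]$ to this subtorus is $0$ if $f\notin Z$. If $f$ is a smooth point of $Z$, it is the product of the weights of the normal space at $f$.

For $n=2$ we call the source coordinates $u,v$.

## 3. Three lemmas

**Lemma 1 (the test).** *Let $m\in\{2,3\}$, and let $G\in\Lambda$ be homogeneous of degree $3r+3-m$. Suppose that $G(X-B)$ vanishes under each of the following substitutions:*

*(i) $b_1=x_2$;*

*(ii) $b_1,\dots,b_m$ are replaced by the first $m$ letters of $D$. This condition is omitted if $m>r+1$.*

*Then $G=0$.*

*Proof.* By (i) and symmetry, every $x_i-b_j$ divides $G(X-B)$. So $G(X-B)=RW$, where $W$ is symmetric in $B$ and has degree $r+1-m$. If this number is negative, then $W=0$. Otherwise $W$ vanishes under (ii), because $R$ does not.

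Suppose $W\ne0$. View it as a polynomial in the $b_j$ over $\mathbb Z[x_1,x_2]$, and take a monomial of highest degree. This monomial involves at most $r+1-m$ variables, so by symmetry we can choose it free of $b_1,\dots,b_m$. Substitution (ii) lowers the degree of every monomial it affects. It therefore leaves the coefficient of the chosen monomial unchanged, a contradiction. Hence $G(X-B)=0$.

It remains to see that the $s_\lambda(X-B)$ with $|\lambda|\le3r+1$ are linearly independent. Put $\nu=(\lambda_3,\lambda_4,\dots)$. Since $\lambda_3\le r$, the partition $\nu'$ has at most $r$ parts. In the lexicographic order with $x_1>x_2>b_1>b_2>\cdots$, the leading term of $s_\lambda(X-B)=\sum_\mu s_\mu(X)s_{\lambda/\mu}(-B)$ therefore comes from $\mu=(\lambda_1,\lambda_2)$. It equals
$$\pm\,x_1^{\lambda_1}x_2^{\lambda_2}\,b_1^{\nu'_1}b_2^{\nu'_2}\cdots.$$
Distinct partitions give distinct leading monomials. ∎

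The next lemma is classical. Formula (3) is a case of the Berele–Regev factorization [BR].

**Lemma 2.** *Let $B$ be a list of $p\ge1$ variables. For partitions of the indicated forms, with $m\ge0$ and $a\ge c\ge0$,*
$$s_{(p-1+m,\,\nu)}(X-B)=\partial\big[x_1^m\,q_B(x_1)\,s_\nu(\{x_2\}-B)\big],\tag{2}$$
$$s_{(p+a,\,p+c,\,\nu)}(X-B)=q_B(x_1)\,q_B(x_2)\,s_{(a,c)}(X)\,s_\nu(-B).\tag{3}$$
*In particular, for any letters $y,z$ and any list $B$ of $p$ letters,*
$$s_{(p,p)}(\{y,z\}-B)=q_B(y)\,q_B(z).\tag{4}$$

*Proof.* Replace the first row of the determinant $s_{(\lambda_1,\nu)}(A-B)$ by $(1,t,t^2,\dots)$. The result is $s_\nu(A-B-\{t\})$, as one sees by subtracting $t$ times each column from the next, starting from the right.

By (1), $h_{p-1+i}(X-B)=\partial\,h_{p+i}(\{x_1\}-B)=\partial[x_1^iq_B(x_1)]$ for $i\ge0$. So the first row of the determinant in (2) is $\partial$ applied to $x_1^mq_B(x_1)\cdot(1,x_1,x_1^2,\dots)$. The other rows are symmetric in $x_1,x_2$. Taking $t=x_1$ gives (2).

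In the same way, (1) and the choice $t=x_2$ give $s_{(p+c,\nu)}(\{x_2\}-B)=x_2^cq_B(x_2)s_\nu(-B)$. Inserting this in (2) with $m=a+1$ gives (3). ∎

**Lemma 3 (the staircases).** *For $i\ge1$,*
$$h_{i-1}(D)=\sum_{2\le2j\le i+1}d_{ij}\,s_{(i-j,\,j-1)}(X),\qquad \partial\,h_{i-1}(C)=\sum_{0\le2j\le i-2}e_{ij}\,s_{(i-2-j,\,j)}(X).$$

*Proof.* Call the left sides $\Delta_i$ and $E_i$. Then $\Delta_1=1$ and $E_1=0$. For $i\ge2$, splitting off the letter $x_1+x_2$ gives
$$\Delta_i=(x_1+x_2)\Delta_{i-1}+2^{i-1}h_{i-1}(X),\qquad E_i=(x_1+x_2)E_{i-1}+(3^i-2^i)\,h_{i-2}(X).$$
Pieri's rule reads $(x_1+x_2)s_{(a,c)}(X)=s_{(a+1,c)}(X)+s_{(a,c+1)}(X)$, with the last term omitted if $a=c$. So the Schur coefficients of $\Delta_i$ and $E_i$ obey the staircase rule, and their first columns have successive differences $2^{i-1}$ and $3^i-2^i$. These are also the successive differences of $d_{i1}$ and of $e_{i0}$ (with $e_{10}=0$), because
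$$\frac{5-6z}{(1-2z)(1-3z)}=\frac9{1-3z}-\frac4{1-2z}.\qquad∎$$

Now apply (3), with $p=r+1$ and $\nu=(k)$, to each term of $P_r$ and $H_r$, and sum over $j$ by Lemma 3. This gives the closed forms
$$P_r(X-B)=R\sum_k h_k(-B)\,h_{r-1-k}(D)=R\;h_{r-1}(D-B),\tag{5}$$
$$H_r(X-B)=R\sum_k h_k(-B)\,\partial h_{r-1-k}(C)=R\;\partial\,h_{r-1}(C-B).\tag{6}$$

## 4. Proof of Theorem 1

Write $T=T^{I_{2,2}}$. Let $Z\subset J(2)$ be the closed set of jets with zero linear part whose quadratic parts span a space of dimension at most 2. The algebra of $I_{2,2}$ has Hilbert function $(1,2,1)$, so $I_{2,2}(2)\subset Z$.

**Substitution (i).** The subtorus $b_1=x_2$ fixes the jet $(v,0,\dots,0)$, which is not in $Z$. So $T(X-B)$ vanishes by (R). The polynomial (5) vanishes too, because $R$ does.

**Substitution (ii).** The subtorus $b_1=2x_1$, $b_2=2x_2$ fixes $f=(u^2,v^2,0,\dots,0)$.

The sets $Z$ and $I_{2,2}(2)$ coincide near $f$. Indeed, a pencil of quadratic forms near $\langle u^2,v^2\rangle$ still meets the conic of squares in two distinct points, so it equals $\langle u^2,v^2\rangle$ in suitable coordinates. By Nakayama's lemma, the ideal of a jet in $Z$ with this pencil contains $\mathfrak m^3$. That ideal is therefore $(u^2,v^2)$.

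Near $f$, the set $Z$ is defined by requiring that the linear part vanish and that the quadratic parts of components $3,\dots,r+1$ lie in the span of the first two. Hence $Z$ is smooth at $f$. Its normal space has as a basis the monomials $u,v$ in every component and the monomial $uv$ in the components $j\ge3$. By (R), the substitution turns $T(X-B)$ into
$$R\prod_{j=3}^{r+1}(x_1+x_2-b_j).$$
In particular, $\deg T=3r+1$.

The same substitution cancels the letters $2x_1,2x_2$ in (5) and leaves $R\,h_{r-1}(\{x_1+x_2\}-\{b_3,\dots,b_{r+1}\})$. By (1), this is the same product.

Lemma 1 with $m=2$, applied to $T-P_r$, gives $T=P_r$. ∎

## 5. Proof of Theorem 2

Write $T=T^{A_3}$. Apply (2) to each term of $F_r$ and use the addition formula:
$$\begin{aligned}F_r(X-B)&=\partial\Big[q(x_1)\sum_{r\ge a\ge c\ge0}s_{(a,c)}(\{2x_1,3x_1\})\,s_{(r-c,r-a)}(\{x_2\}-B)\Big]\\&=\partial\big[q(x_1)\,s_{(r,r)}(\{2x_1,3x_1,x_2\}-B)\big].\end{aligned}\tag{7}$$
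Together with (6), this gives $(F_r+H_r)(X-B)=\partial[q(x_1)K]$, where
$$K=s_{(r,r)}(\{2x_1,3x_1,x_2\}-B)+q(x_2)\,h_{r-1}(C-B).$$

**Substitution (i).** Set $b_1=x_2$. Put $B_0=\{b_2,\dots,b_{r+1}\}$ and $q_0=q_{B_0}$, so that $q(t)=(t-x_2)q_0(t)$. Since $q(x_2)=0$, the polynomial $\partial[q(x_1)K]$ becomes
$$q_0(x_1)\,s_{(r,r)}(\{2x_1,3x_1\}-B_0)=q_0(x_1)\,q_0(2x_1)\,q_0(3x_1),$$
where the equality is (4).

On the other hand, $T(X-B)$ becomes $T(\{x_1\}-B_0)$, which by (T) is the class of $A_3(1)\subset J(1)$. This is the linear subspace on which the coefficients of $u,u^2,u^3$ vanish in all $r$ components. By (R) at the zero jet, its class is the same product. In particular, $\deg T=3r$.

**Substitution (ii), for $r\ge2$.** The subtorus $(b_1,b_2,b_3)=(2x_1,2x_2,x_1+x_2)$ fixes $f=(u^2,v^2,uv,0,\dots,0)$. We have $\dim Q_f=3$, whereas $\dim Q_g\ge4$ for all $g\in A_3(2)$ by upper semicontinuity. So $T(X-B)$ vanishes by (R).

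We check that $K$ vanishes as well. Put $B_1=\{2x_2,b_4,\dots,b_{r+1}\}$, which has $r-1$ letters, and $q_1=q_{B_1}$. Then $q(t)=(t-2x_1)(t-x_1-x_2)\,q_1(t)$. Cancelling common letters and using (1) and (4), we get
$$h_{r-1}(C-B)=h_{r-1}(\{3x_1\}-B_1)=q_1(3x_1)$$
and
$$\begin{aligned}s_{(r,r)}(\{2x_1,3x_1,x_2\}-B)&=s_{(r,r)}(\{3x_1,x_2\}-\{x_1+x_2\}-B_1)\\&=(2x_1-x_2)\,q_1(3x_1)\cdot(-x_1)\,q_1(x_2)\\&=-q(x_2)\,q_1(3x_1).\end{aligned}$$
Thus $K=0$. The substitution commutes with $\partial$ on polynomials symmetric in $B$, because exchanging $x_1$ and $x_2$ only permutes $D$. Hence $(F_r+H_r)(X-B)$ vanishes too.

Lemma 1 with $m=3$, applied to $T-F_r-H_r$, gives $T=F_r+H_r$. ∎
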